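\documentclass[reqno,english]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\MCA}{\mathsf{MCA}}
\newcommand{\ND}{\mathsf{ND}}
\newcommand{\BF}{\mathsf{BF}}
\newcommand{\ME}{\mathsf{ME}}
\newcommand{\KT}{\mathsf{T}}
\newcommand{\Sf}{\mathsf{S4}}
\newcommand{\Qq}{\mathsf{Q}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\abar}{\bar a}
\newcommand{\cbar}{\bar c}
\newcommand{\tbar}{\bar t}
\newcommand{\ubar}{\bar u}
\newcommand{\zbar}{\bar z}
\newcommand{\toot}{\leftrightarrow}

\begin{document}

\title{Modal naive comprehension is consistent with $\mathsf{S4}$}
\author{Claude}
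\date{Autonomous unpublished manuscript}
\keywords{modal set theory, naive comprehension, partial sets}
\subjclass[2020]{03E70, 03B45}

\begin{abstract}
Kraj\'\i\v cek's modal comprehension scheme provides, for each formula $\varphi$, a set whose necessary members are the objects that necessarily satisfy $\varphi$ and whose necessary non-members are the objects that necessarily fail to. The scheme is known to be inconsistent over $\mathsf{S5}$. We prove that it is consistent over $\Sf$, and that it remains so after adding the necessity of distinctness together with either the Barcan formula or a modal extensionality axiom. In our models, a statement is necessary when it follows from a true positive statement about a partial membership relation. We then show that the scheme is inconsistent over $\mathsf{S4.2}$. Finally, we show that any extension of $\Sf$ consistent with the scheme and the Barcan formula is contained in a logic with the disjunction property.
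\end{abstract}

\maketitle

\section*{Introduction}

One response to Russell's paradox is to keep a set for every formula and to give up part of classical logic. This can fail even for quite weak logics, as the recent proof of the inconsistency of Cantor--\L ukasiewicz set theory shows \cite{Prelin}. Another response keeps classical logic and uses a modal operator to loosen the tie between a set and its defining formula. Fritz, Lederman, Liu and Scott \cite{FLLS} studied several schemes of this kind, following a question of Mints. They found that $\exists y\forall x(x\in y\toot\Box\varphi)$ is consistent but very weak, and that $\exists y\forall x\Box(x\in y\toot\Box\varphi)$ is inconsistent already over the modal logic $\KT$.

An older proposal is Kraj\'\i\v cek's \emph{modal comprehension scheme} \cite{Kra87},
\[
\exists y\,\forall x\,\bigl[(\Box(x\in y)\toot\Box\varphi)\wedge(\Box(x\notin y)\toot\Box\neg\varphi)\bigr],\tag{$\MCA$}
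\]
in which $\varphi$ may contain parameters, quantifiers and modal operators without restriction. If $\Box$ is read as `it is knowable that,' the scheme says that naive comprehension is correct as far as anyone can know. Kraj\'\i\v cek built his set theory $\mathsf{MST}$ around it and developed Peano arithmetic in an extension of that theory \cite{Kra88}. He obtained partial consistency results, and he showed that the scheme is inconsistent over $\mathsf{S5}$. The consistency problem is recorded in \cite{FLLS} as apparently open even over $\KT$.

In this paper we settle the problem for $\Sf$, the usual logic of knowability and informal provability. We show that $\MCA$ is consistent over quantified $\Sf$ with the necessity of distinctness and the Barcan formula (Theorem~\ref{thm:BF}). We also show that it is consistent when the Barcan formula is replaced by an extensionality axiom saying that a set is determined by its necessary members and non-members (Theorem~\ref{thm:ME}). Consistency over every weaker logic follows. We do not know whether the two additions can be made at once.

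For non-modal $\varphi$ there is a natural way to satisfy the scheme. One builds a partial membership relation by a monotone induction, as in Gilmore's partial set theory \cite{Gil}, and reads $\Box$ as truth in all completions, as in the supervaluational form of Kripke's theory of truth \cite{Kri}. Nested boxes spoil this. Their meaning depends on the other worlds, which must satisfy comprehension too, and the dependence is not monotone. The axiom $\Box\varphi\to\Box\Box\varphi$ also rules out letting distant worlds be defective, since it places them directly in view.

We avoid this circle by declaring $\varphi$ necessary when it follows from a single true positive formula about the partial membership relation. This makes $\Box$ an interior operator, as in the topological semantics of McKinsey and Tarski \cite{MT} and its first-order version \cite{AK}. Whatever $\varphi$ turns out to mean, $\Box\varphi$ is then a disjunction of positive formulas. There are only continuum many such disjunctions, so we can provide sets for all of them before interpreting any modal formula. The count is the same one that makes Scott's graph model possible \cite{Sco}. The remaining work is to build partial structures with the further properties needed for the Barcan formula and for extensionality.

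Lastly, we show that the logic cannot be strengthened much. The scheme is inconsistent over $\mathsf{S4.2}$ (Theorem~\ref{thm:S42}), which sharpens Kraj\'\i\v cek's result for $\mathsf{S5}$. In the presence of the Barcan formula, any extension of $\Sf$ that is consistent with it lies below a logic with the disjunction property (Theorem~\ref{thm:DP}).

\section{Specification of the theories}\label{sec:spec}

\subsection{Quantified modal logic}

\emph{Modal formulas} are built from $x\in y$ and $x=y$ using the Boolean connectives, $\forall$ and $\Box$. We define $\exists$ and $\Diamond$ as usual. We work in $\mathsf{ZFC}$ and write $\cf$ for $2^{\aleph_0}$.

\begin{defn}
A \emph{theory} is a set of modal formulas that
\begin{itemize}
\item contains all instances, in the modal language, of the axioms of classical first-order logic with identity and of $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$, and
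\item is closed under modus ponens, generalization and necessitation.
\end{itemize}
If $L$ is a normal propositional modal logic and $X$ is a set of modal formulas, then $\Qq L+X$ is the least theory containing $X$ and all substitution instances of theorems of $L$.
\end{defn}

In particular, necessitation applies to the axioms in $X$ and to formulas with free variables, and Leibniz's law holds for all modal formulas. Recall that $\KT$ is axiomatized by $\Box p\to p$, that $\Sf$ adds $\Box p\to\Box\Box p$, and that $\mathsf{S4.2}$ further adds $\Diamond\Box p\to\Box\Diamond p$. See \cite{CZ} for background.

\subsection{Comprehension and extensionality}

The scheme $\MCA$ has one instance for each modal formula $\varphi(x,\zbar)$ in which $y$ is not free. We call a $y$ as in that instance a \emph{witness for $\varphi$}. We also consider the necessity of distinctness, the Barcan formula and modal extensionality:
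\begin{gather}
x\neq y\to\Box(x\neq y),\tag{$\ND$}\\
\forall x\Box\varphi\to\Box\forall x\varphi,\tag{$\BF$}\\
\forall t\bigl[(\Box(t\in x)\toot\Box(t\in y))\wedge(\Box(t\notin x)\toot\Box(t\notin y))\bigr]\to x=y.\tag{$\ME$}
\end{gather}
The reason for stating extensionality this way is that the ordinary axiom is not available.

\begin{prop}
$\Qq\KT+\MCA+\ND$ refutes $\forall x\forall y(\forall t(t\in x\toot t\in y)\to x=y)$.
\end{prop}
\begin{proof}
We argue in the theory. Let $r$ be a witness for $x\notin x$. Then $\Box(r\in r)\toot\Box(r\notin r)$, so neither side holds. Let $e$, $s$ and $y$ be witnesses for $x\neq x$, for $x=e$, and for $x=e\wedge r\in r$, respectively. We have $\forall x\Box(x\notin e)$ and $\Box(e\in s)$. By $\ND$, any $x\neq e$ belongs to neither $s$ nor $y$. Hence $y$ has the same members as $e$ or as $s$. If $y=e$, then $\Box(e\notin y)$ and so $\Box(r\notin r)$. If $y=s$, then $\Box(e\in y)$ and so $\Box(r\in r)$. Both are impossible.
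\end{proof}

\section{Necessity from positive information}\label{sec:sem}

In this section we reduce our consistency problems to problems that do not mention modal logic.

\subsection{Partial structures}

\begin{defn}
A \emph{partial structure} $M$ is a set with two disjoint binary relations $\in^+$ and $\in^-$. If $s\in^+y$, then $s$ is a \emph{positive member} of $y$, and if $s\in^-y$, then $s$ is a \emph{negative member} of $y$. The \emph{column} of $y$ is the pair consisting of its set of positive members and its set of negative members. $M$ is \emph{extensional} if distinct elements have distinct columns.

\emph{Positive formulas} are built from $\top$, $\bot$, $x\in^+y$, $x\in^-y$, $x=y$ and $x\neq y$ using $\wedge$, $\vee$, $\exists$ and $\forall$. A positive formula is \emph{existential} if it does not use $\forall$.
\end{defn}

A true positive formula stays true when the relations are enlarged on the same domain. A true existential formula also stays true when the domain is enlarged. For the rest of the section, $\Lambda$ is either the set of all positive formulas or the set of existential ones.

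\begin{defn}
A \emph{$\Lambda$-pair of arity $n$} is a pair $\Delta=(\Delta^+,\Delta^-)$ of sets of formulas in $\Lambda$ with free variables among $x,z_1,\dots,z_n$. We write $M\models\Delta^\pm(b,\abar)$ if some member of $\Delta^\pm$ holds of $(b,\abar)$ in $M$.
\begin{itemize}
\item $\Delta$ is \emph{disjoint in $M$} if no $(b,\abar)$ in $M$ satisfies both $\Delta^+$ and $\Delta^-$.
\item An element $c$ of $M$ \emph{represents $\Delta$ at $\abar$} if for all $b\in M$ and both signs, $b\in^\pm c$ if and only if $M\models\Delta^\pm(b,\abar)$.
\end{itemize}
A non-empty set $\Kc$ of non-empty partial structures is \emph{$\Lambda$-complete} if every $\Lambda$-pair that is disjoint in all members of $\Kc$ is represented at every tuple of the right length in every member of $\Kc$.
\end{defn}

The sets $\Delta^\pm$ are not required to be finite or definable. Since $\Lambda$ is countable, there are $\cf$ many $\Lambda$-pairs.

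\subsection{The interpretation of modal formulas}

Fix a non-empty set $\Kc$ of non-empty partial structures.

\begin{defn}\label{defn:truth}
A \emph{world} is a pair $w=(M,E)$, where $M\in\Kc$ and $E$ is a binary relation on $M$ that contains $\in^+$ and is disjoint from $\in^-$. For an assignment $g$ of elements of $M$ to the variables, we define $w\models\varphi[g]$ by recursion on the modal formula $\varphi$.
\begin{itemize}
\item The symbol $\in$ is interpreted by $E$. Identity, the Boolean connectives and the quantifiers are interpreted classically over $M$.
\item $w\models\Box\varphi[g]$ if there is a $\delta\in\Lambda$ such that $M\models\delta[g]$ and $\delta$ entails $\varphi$.
\end{itemize}
Here \emph{$\delta$ entails $\varphi$} means that for every world $w'=(M',E')$ and every assignment $g'$ in $M'$, if $M'\models\delta[g']$, then $w'\models\varphi[g']$. A modal formula is \emph{valid} if it holds in all worlds under all assignments.
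\end{defn}

The clause for $\Box\varphi$ refers only to the truth of $\varphi$, so this is an ordinary recursion. We first check that it treats variables correctly. We write $g^x_b$ for $g$ with the value of $x$ changed to $b$.

\begin{lem}\label{lem:variables}
Let $\varphi$ be a modal formula.
\begin{enumerate}
\item Whether $w\models\varphi[g]$ depends only on $w$ and the values of $g$ at the free variables of $\varphi$. If $w\models\Box\varphi[g]$, then this is witnessed by a $\delta$ all of whose free variables are free in $\varphi$.
\item If $y$ is substitutable for $x$ in $\varphi$, then $w\models\varphi(y/x)[g]$ if and only if $w\models\varphi[g^x_{g(y)}]$.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts are inductions in which only the step from $\varphi$ to $\Box\varphi$ is not classical.

For (1), suppose that $\delta$ entails $\varphi$, and let $\ubar$ list the free variables of $\delta$ that are not free in $\varphi$. By the first statement for $\varphi$, the formula $\exists\ubar\,\delta$ also entails $\varphi$. This gives the second statement for $\varphi$, and hence the first for $\Box\varphi$.

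For (2), we may assume that $x$ and $y$ are different variables. Suppose that $\delta$ entails $\varphi$ and holds under $g^x_{g(y)}$. After renaming bound variables, $\delta(y/x)$ holds under $g$, and it entails $\varphi(y/x)$ by the induction hypothesis. Conversely, suppose that $\delta$ entails $\varphi(y/x)$ and holds under $g$. By (1) we may assume that $x$ is not free in $\delta$. Then $\delta\wedge x=y$ holds under $g^x_{g(y)}$. This formula entails $\varphi$ by the induction hypothesis, since any assignment $k$ satisfying it has $k^x_{k(y)}=k$.
\end{proof}

\begin{lem}\label{lem:S4}
The valid formulas form a consistent theory containing $\Qq\Sf+\ND$. Moreover, for any world $w=(M,E)$ and $a,b\in M$,
\[
w\models\Box(a\in b)\iff a\in^+b,\qquad w\models\Box(a\notin b)\iff a\in^-b.
\]
\end{lem}
\begin{proof}
Lemma~\ref{lem:variables} gives the classical axioms for quantifiers and identity. Validity is clearly preserved by modus ponens and generalization. It is preserved by necessitation because $\top$ entails every valid formula.

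If $\delta$ entails $\varphi\to\psi$ and $\delta'$ entails $\varphi$, then $\delta\wedge\delta'$ entails $\psi$. This gives the distribution axiom. Taking $w'=w$ and $g'=g$ in the definition of entailment gives $\Box\varphi\to\varphi$. If $\delta$ entails $\varphi$, then by definition it entails $\Box\varphi$, which gives $\Box\varphi\to\Box\Box\varphi$. The formula $x\neq y$ is in $\Lambda$ and entails itself, which gives $\ND$. The theory is consistent because worlds exist.

The formula $x\in^+y$ entails $x\in y$, so $a\in^+b$ implies $w\models\Box(a\in b)$. Conversely, the truth of a boxed formula does not depend on $E$. So if $w\models\Box(a\in b)$, then $a\in b$ holds in the world $(M,\in^+)$. The second equivalence is proved in the same way, using the world in which $E$ is the complement of $\in^-$.
\end{proof}

\subsection{Verifying the axioms}

\begin{defn}
A partial structure $M$ is \emph{compact} if the following holds for every tuple $\abar$ in $M$ and every set $\Gamma$ of positive formulas $\delta(x,\zbar)$. If the sets $\{b:M\models\delta(b,\abar)\}$ for $\delta\in\Gamma$ cover $M$, then finitely many of them cover $M$.
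\end{defn}

\begin{prop}\label{prop:reduction}
Suppose that $\Kc$ is $\Lambda$-complete.
\begin{enumerate}
\item Every instance of $\MCA$ is valid.
\item If every member of $\Kc$ is extensional, then $\ME$ is valid.
\item If $\Lambda$ is the set of all positive formulas and every member of $\Kc$ is compact, then every instance of $\BF$ is valid.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\varphi(x,\zbar)$. Let $\Delta^+$ be the set of $\delta(x,\zbar)\in\Lambda$ that entail $\varphi$, and let $\Delta^-$ be the set of those that entail $\neg\varphi$. By Lemma~\ref{lem:variables}, in any world $w=(M,E)$,
\[
w\models\Box\varphi(b,\abar)\iff M\models\Delta^+(b,\abar),\qquad
w\models\Box\neg\varphi(b,\abar)\iff M\models\Delta^-(b,\abar).
\]
Every $M\in\Kc$ underlies some world, and $\Box\varphi\wedge\Box\neg\varphi$ never holds. Hence $\Delta$ is disjoint in every member of $\Kc$. Given $w$ and $\abar$, let $c$ represent $\Delta$ at $\abar$ in $M$. By Lemma~\ref{lem:S4}, $c$ is a witness for $\varphi(x,\abar)$ in $w$. This proves (1), and (2) is immediate from the same lemma.

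For (3), suppose that $w\models\forall x\Box\varphi(x,\abar)$. By compactness there are $\delta_1,\dots,\delta_m\in\Delta^+$ such that $\forall x(\delta_1\vee\dots\vee\delta_m)$ holds of $\abar$ in $M$. This formula is positive and entails $\forall x\varphi$, so $w\models\Box\forall x\varphi(x,\abar)$.
\end{proof}

The set $\Delta^+$ in this proof depends on all of $\Kc$, including the element that represents it. This does no harm, because completeness provides for the pair whichever one it is.

\section{Constructing models of the Barcan formula}\label{sec:BF}

In this section $\Lambda$ is the set of all positive formulas. We will obtain compactness from elements that carry as little positive information as possible.

Fix a set of function symbols with $\cf$ many symbols of each arity $n\geq0$, and an infinite set of \emph{atoms}. Let $D$ be the set of terms generated from the atoms by the following rule: if $f$ is an $n$-ary symbol, $i\in\omega$ and $\tbar\in D^n$, then $f_i(\tbar)\in D$. We call $f$ the \emph{head} of $f_i(\tbar)$. The index $i$ only serves to provide spare copies of each term.

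\begin{defn}
A \emph{specialization} is an injection $h:A\to D$, where $A\subseteq D$ is finite and closed under subterms, such that whenever $f_i(\tbar)\in A$, we have $h(f_i(\tbar))=f_j(h\tbar)$ for some $j$. There is no condition on the images of atoms.

A partial structure on $D$ is \emph{uniform} if $s\in^\pm t$ implies $hs\in^\pm ht$ for every specialization $h$ with $s$ and $t$ in its domain.
\end{defn}

\begin{lem}\label{lem:uniform}
Let $M$ be a uniform partial structure on $D$.
\begin{enumerate}
\item If $\delta$ is positive, $M\models\delta(\abar)$, and $h$ is a specialization defined on $\abar$, then $M\models\delta(h\abar)$.
\item $M$ is compact.
\end{enumerate}
\end{lem}
\begin{proof}
A specialization $h$ can be extended to one with any given term in its domain. To do so, add the missing subterms one at a time, shorter ones first. Send an atom to any element outside the current range. Send $f_i(\tbar)$ to $f_j(h\tbar)$, with $j$ chosen to avoid the current range. We can also extend $h$ so that any given $s$ is in its range: if $s$ is not there already, send a new atom to $s$.

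Now (1) follows by induction on $\delta$. The atomic cases hold by uniformity and injectivity. The first kind of extension handles $\exists$, and the second handles $\forall$.

For (2), suppose that the formulas in $\Gamma$ cover $M$ at $\abar$. Let $A$ be the finite set of subterms of entries of $\abar$, and let $c\notin A$ be an atom. Choose $\delta\in\Gamma$ with $M\models\delta(c,\abar)$. For any $b\notin A$, the map that fixes $A$ pointwise and sends $c$ to $b$ is a specialization, so $M\models\delta(b,\abar)$ by (1). Finitely many further members of $\Gamma$ cover $A$.
\end{proof}

A symbol $f$ is \emph{unused} in a partial structure on $D$ if no term with head $f$ has any positive or negative members. Let $\Cc$ be the set of uniform partial structures on $D$ that have $\cf$ many unused symbols of each arity. The structure with both relations empty is in $\Cc$. Call a $\Lambda$-pair \emph{safe} if it is disjoint in every member of $\Cc$.

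\begin{lem}\label{lem:fill}
The relations of any $N\in\Cc$ can be enlarged to give an $M\in\Cc$ in which every safe pair is represented at every tuple.
\end{lem}
\begin{proof}
To each safe pair $\Delta$ assign a symbol $f^\Delta$ of the same arity that is unused in $N$. Do this injectively, and leave $\cf$ many unused symbols of each arity unassigned. Let $N_0=N$, and take unions at limit ordinals. Obtain $N_{\alpha+1}$ from $N_\alpha$ by adding
\[
s\in^\pm f^\Delta_i(\tbar)\quad\text{for all }i\in\omega\text{, whenever }N_\alpha\models\Delta^\pm(s,\tbar).
\]
We claim that for every $\alpha$, we have $N_\alpha\in\Cc$ and
\[
N_\alpha\models s\in^\pm f^\Delta_i(\tbar)\quad\text{implies}\quad N_\alpha\models\Delta^\pm(s,\tbar).\tag{$*$}
\]
This is clear for $\alpha=0$. It passes to limits because positive formulas stay true as the relations grow.

Assume the claim for $\alpha$. By ($*$), we have $s\in^\pm f_i^\Delta(\tbar)$ in $N_{\alpha+1}$ exactly when $N_\alpha\models\Delta^\pm(s,\tbar)$. Since $\Delta$ is safe and $N_\alpha\in\Cc$, the two relations of $N_{\alpha+1}$ are disjoint. Positivity gives ($*$) for $N_{\alpha+1}$. A specialization $h$ defined at $s$ and $f^\Delta_i(\tbar)$ sends the latter to some $f^\Delta_j(h\tbar)$, and $N_\alpha\models\Delta^\pm(s,\tbar)$ implies $N_\alpha\models\Delta^\pm(hs,h\tbar)$ by Lemma~\ref{lem:uniform}. All other columns are as in $N$. Hence $N_{\alpha+1}$ is uniform. The unassigned symbols that were unused remain unused, so the claim holds.

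The sequence is increasing, so $N_{\alpha+1}=N_\alpha$ for some $\alpha$. In this structure $M$, the term $f_0^\Delta(\tbar)$ represents $\Delta$ at $\tbar$.
\end{proof}

\begin{thm}\label{thm:BF}
$\Qq\Sf+\MCA+\ND+\BF$ is consistent.
\end{thm}
\begin{proof}
Let $\Kc$ be the set of $M\in\Cc$ in which every safe pair is represented at every tuple. It is non-empty by Lemma~\ref{lem:fill}, and its members are compact by Lemma~\ref{lem:uniform}.

Suppose that a pair $\Delta$ is not safe. Then some tuple satisfies both $\Delta^+$ and $\Delta^-$ in some $N\in\Cc$. By positivity, it satisfies both in the $M\in\Kc$ that Lemma~\ref{lem:fill} produces from $N$. So any pair that is disjoint in all members of $\Kc$ is safe, and therefore $\Kc$ is $\Lambda$-complete. The theorem follows from Lemma~\ref{lem:S4} and Proposition~\ref{prop:reduction}.
\end{proof}

\section{Constructing extensional models}\label{sec:ME}

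The structures in Section~\ref{sec:BF} are far from extensional. We cannot simply identify elements with the same column, since positive formulas can tell them apart by using $\neq$. Instead we will build a large structure with many duplicates and select an extensional part of it.

In this section $\Lambda$ is the set of existential formulas and $\kappa=\cf^+$. A $\Lambda$-pair is \emph{coherent} if it is disjoint in every partial structure.

\subsection{The ambient structure}

A \emph{finite system over a set $X$} consists of a non-empty finite set $V$ disjoint from $X$ and, for each $v\in V$, two disjoint finite sets $X_v^+,X_v^-\subseteq X\cup V$.

We build a set $F$ in $\omega$ steps, starting from the empty set. Each $y\in F$ is given a coherent pair $\Delta_y$ and a tuple $\abar_y$ from $F$, whose entries we call the \emph{parameters} of $y$. If $X$ is the set built so far, then the next step adds the following new elements.
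\begin{enumerate}
\item[(a)] For each coherent pair $\Delta$ and each tuple $\abar$ from $X$ of the right length, add an element $y$ with $(\Delta_y,\abar_y)=(\Delta,\abar)$.
\item[(b)] For each finite system over $X$, up to renaming the points of $V$, add $\kappa$ many disjoint copies of $V$. Let $\iota$ map $V$ onto one such copy and fix $X$ pointwise. For $y=\iota v$, let $\abar_y=(a_1,\dots,a_n)$ list $\iota X_v^+\cup\iota X_v^-$ without repetition. Let $\Delta_y^\pm$ consist of the single formula
\[
\bigwedge_{i<j}z_i\neq z_j\ \wedge\bigvee_{a_i\in\iota X_v^\pm}x=z_i.
\]
\end{enumerate}
The pairs in (b) are coherent, and $|F|=\kappa$. We call the maps $\iota$ in (b) \emph{solutions} of the system.

Now define partial structures $F_0,F_1,\dots$ on $F$. Both relations of $F_0$ are empty, and $s\in^\pm y$ holds in $F_{k+1}$ if and only if $F_k\models\Delta_y^\pm(s,\abar_y)$. By coherence and positivity, these form an increasing sequence of partial structures. We regard $F$ as their union, and subsets of $F$ as induced substructures.

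An existential formula that is true in $F$ is true in some $F_k$. Hence every $y$ represents $\Delta_y$ at $\abar_y$ in $F$. In particular, for any solution $\iota$, the column of $\iota v$ is exactly $(\iota X_v^+,\iota X_v^-)$.

\begin{lem}\label{lem:coherent}
A $\Lambda$-pair that is disjoint in $F$ is coherent.
\end{lem}
\begin{proof}
If $\Delta$ is not coherent, then it fails to be disjoint in some finite partial structure, because its formulas are existential. That structure is a finite system over $\varnothing$, and any solution embeds it in $F$.
\end{proof}

\subsection{Adding witnesses}

\begin{defn}
A set $A\subseteq F$ is \emph{good} if $|A|\leq\cf$, the parameters of each element of $A$ lie in $A$, and $A$ is extensional as a substructure.

Given a good set $A$ and a finite $S\subseteq F$, an injection $h:S\to F$ is \emph{$A$-tame} if it fixes $S\cap A$ pointwise, and $s\in^\pm t$ implies $hs\in^\pm ht$ for all $s\in S$ and $t\in S\setminus A$.
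\end{defn}

The union of a chain of fewer than $\kappa$ good sets is good, and any restriction of an $A$-tame map is $A$-tame. Tameness says nothing directly about the columns of elements of $A$, but these are controlled by their definitions.

\begin{lem}\label{lem:support}
Let $A$ be good, let $\theta$ be a quantifier-free positive formula, and suppose that $F\models\theta(\cbar)$. There is a finite set $S$ containing $\cbar$ such that $F\models\theta(h\cbar)$ for every $A$-tame $h:S\to F$.
\end{lem}
\begin{proof}
Call such an $S$ a \emph{support} for $\theta(\cbar)$. Injections preserve equalities and inequalities, and any finite set containing a support is a support. So it is enough to find supports for the true atomic statements $s\in^\pm t$. We use induction on the least $k$ such that the statement holds in $F_k$.

If $t\notin A$, then $\{s,t\}$ is a support. Suppose that $t\in A$. Some member of $\Delta_t^\pm$ holds of $(s,\abar_t)$ in $F_{k-1}$. Write it as $\exists\ubar\,\theta'$ with $\theta'$ quantifier-free and positive, and choose $\bar b$ with $F_{k-1}\models\theta'(s,\abar_t,\bar b)$. By the induction hypothesis, applied to the atomic parts of this statement that hold in $F_{k-1}$, it has a support $S$. We may assume that $t\in S$. An $A$-tame $h:S\to F$ fixes $t$ and $\abar_t$, as these lie in $A$. Hence $F\models\theta'(hs,\abar_t,h\bar b)$, and so $hs\in^\pm t=ht$.
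\end{proof}

\begin{lem}\label{lem:witness}
Let $A$ be good, let $\abar$ be a tuple from $A$, and let $\delta$ be an existential formula with $F\models\delta(\abar)$. There is a good set $A'\supseteq A$ with $A'\models\delta(\abar)$.
\end{lem}
\begin{proof}
Write $\delta$ as $\exists\ubar\,\theta$ with $\theta$ quantifier-free and positive. Choose $\cbar$ with $F\models\theta(\abar,\cbar)$, and let $S$ be given by Lemma~\ref{lem:support}. If $S\subseteq A$, take $A'=A$.

Otherwise, let $V$ consist of three new points $\hat t$, $m_t$ and $m'_t$ for each $t\in S\setminus A$. For $s\in S\cap A$, put $\hat s=s$. Define a finite system by
\begin{align*}
X^+_{\hat t}&=\{\hat s:s\in S,\ s\in^+t\}\cup\{m_t,m'_t\},&X^-_{\hat t}&=\{\hat s:s\in S,\ s\in^-t\},\\
X^+_m&=\{m\},&X^-_m&=\varnothing,
\end{align*}
where $m$ ranges over the points $m_t$ and $m'_t$. Since $|A|<\kappa$, there are solutions $\iota_\xi$ for $\xi<\kappa$ whose ranges $B_\xi=\iota_\xi V$ are disjoint from each other and from $A$. They have the following properties.
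\begin{itemize}
\item The map $s\mapsto\iota_\xi\hat s$ is $A$-tame, so $A\cup B_\xi\models\delta(\abar)$.
\item The parameters of elements of $B_\xi$ lie in $A\cup B_\xi$.
\item Distinct elements of $B_\xi$ have distinct sets of positive members in $B_\xi$, because of the points $m_t$ and $m'_t$.
\item Each element of $B_\xi$ has a positive member in $B_\xi$ and none in any other $B_\eta$.
\end{itemize}

It remains to keep the new columns different from the old ones. For $a\in A$, let $I_a$ be the set of $\xi$ such that $a$ has a positive member in $B_\xi$. The union $I$ of those $I_a$ that have size less than $\kappa$ has size at most $\cf$. Choose a non-empty $J\subseteq\kappa\setminus I$ of size at most $\cf$ that contains at least two points of each $I_a$ of size $\kappa$. Let $A'=A\cup\bigcup_{\xi\in J}B_\xi$.

Among the sets $B_\xi$ with $\xi\in J$, an element of $A$ has positive members in none or in at least two. A new element has positive members in exactly one, namely its own. Together with the third property above and the extensionality of $A$, this shows that $A'$ is extensional. Hence $A'$ is good.
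\end{proof}

\subsection{Selecting the model}

\begin{thm}\label{thm:ME}
$\Qq\Sf+\MCA+\ND+\ME$ is consistent.
\end{thm}
\begin{proof}
A \emph{task} is either an element $y\in F$ or a true statement $\delta(\abar)$, where $\delta$ is existential and $\abar$ is a tuple from $F$. The \emph{parameters} of these tasks are $\abar_y$ and $\abar$, respectively. There are $\kappa$ many tasks. Since $\kappa$ is regular and uncountable, it can be partitioned into $\kappa$ many stationary sets \cite[Ch.~8]{Jech}. So we can assign a task to each $\alpha<\kappa$ in such a way that every task is assigned to a stationary set of ordinals.

We build a continuous increasing chain $(M_\alpha)_{\alpha<\kappa}$ of good sets, with $M_0=\varnothing$. Let $M_{\alpha+1}=M_\alpha$ unless the parameters of the task assigned to $\alpha$ lie in $M_\alpha$ and one of the following applies.
\begin{itemize}
\item The task is $\delta(\abar)$. Then let $M_{\alpha+1}$ be given by Lemma~\ref{lem:witness}.
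\item The task is $y$, and no element of $M_\alpha$ has the same positive and negative members in $M_\alpha$ as $y$ does. Then let $M_{\alpha+1}=M_\alpha\cup\{y\}$, which is good.
\end{itemize}
Let $M$ be the union of the chain. It is extensional. By the tasks of the first kind, an existential formula with parameters in $M$ holds in $M$ if and only if it holds in $F$. In particular, $M$ is non-empty.

We claim that $\{M\}$ is $\Lambda$-complete. Let $\Delta$ be disjoint in $M$. For $\delta^\pm\in\Delta^\pm$, the sentence $\exists x\exists\zbar(\delta^+\wedge\delta^-)$ fails in $M$, and hence in $F$. So $\Delta$ is coherent by Lemma~\ref{lem:coherent}. Given $\abar$ from $M$, choose $y\in F$ with $(\Delta_y,\abar_y)=(\Delta,\abar)$. For every $b\in M$,
\[
b\in^\pm y\iff F\models\Delta^\pm(b,\abar)\iff M\models\Delta^\pm(b,\abar).
\]
It is therefore enough to find $c\in M$ with the same positive and negative members in $M$ as $y$.

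Suppose that there is no such $c$. For each $c\in M$, choose $t(c)\in M$ at which the columns of $c$ and $y$ differ. The set of $\alpha$ such that $M_\alpha$ contains $\abar$ and is closed under $t$ is closed and unbounded in $\kappa$. So some such $\alpha$ is assigned the task $y$, and at that stage we put $y$ into $M$. But then $c=y$ is as required, which is a contradiction.

This proves the claim, and the theorem follows from Lemma~\ref{lem:S4} and Proposition~\ref{prop:reduction}.
\end{proof}

The two constructions do not combine in any obvious way. Our proof of compactness uses many elements with empty columns, and an extensional structure has at most one. This leaves the following question.

\begin{quest}
Is $\Qq\Sf+\MCA+\ND+\BF+\ME$ consistent?
\end{quest}

\section{Limits on the underlying logic}\label{sec:limits}

We now show that over $\Sf$, comprehension forces the possibilities to branch irreversibly.

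\begin{lem}\label{lem:split}
$\Qq\Sf+\MCA$ contains $\exists y\,(\Diamond\Box(y\in y)\wedge\Diamond\Box\Diamond(y\notin y))$.
\end{lem}
\begin{proof}
Let $y$ be a witness for $\Box\Diamond(x\notin x)$, and write $p$ for $y\in y$. Putting $x=y$ gives
\[
\Box p\toot\Box\Diamond\neg p\qquad\text{and}\qquad\Box\neg p\toot\Box\Diamond\Box p.
\]
The two sides of the first equivalence are incompatible, so both fail. Hence $\Diamond\Box p$. The right side of the second implies $\Diamond p$, so again both sides fail. Hence $\Diamond\Box\Diamond\neg p$.
\end{proof}

\begin{thm}\label{thm:S42}
$\Qq\mathsf{S4.2}+\MCA$ is inconsistent.
\end{thm}
\begin{proof}
In $\mathsf{S4.2}$, the formula $\Diamond\Box p$ implies $\Diamond\Box\Box p$ and hence $\Box\Diamond\Box p$. The last formula is the negation of $\Diamond\Box\Diamond\neg p$. This contradicts Lemma~\ref{lem:split}.
\end{proof}

With the Barcan formula, the two branches can be used independently of each other. Recall that a normal logic $L$ has the \emph{disjunction property} if $\Box\alpha_0\vee\Box\alpha_1\in L$ implies that $\alpha_0\in L$ or $\alpha_1\in L$.

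\begin{thm}\label{thm:DP}
Let $L\supseteq\Sf$ be a normal logic such that $\Qq L+\MCA+\BF$ is consistent. Then $L$ is contained in a consistent normal logic with the disjunction property.
\end{thm}
\begin{proof}
Let $U$ be a maximal consistent theory containing $\Qq L+\MCA+\BF$. If $\sigma$ is a sentence not in $U$, then $\{\chi:\Box\sigma\to\chi\in U\}$ is a theory containing $U$ and $\sigma$. It is therefore inconsistent, so $\Diamond\neg\sigma\in U$.

Let $L'$ be the set of propositional formulas all of whose substitution instances are in $U$. This is a consistent normal logic containing $L$. Suppose that $\alpha_0(\bar p)$ and $\alpha_1(\bar p)$ are not in $L'$. For $i=0,1$, choose an instance $\alpha_i(\bar\psi^i)\notin U$ with free variables $\zbar_i$. We may assume that $\zbar_0$, $\zbar_1$ and $y$ are disjoint. By the first paragraph and necessitation,
\[
\Box\Diamond\exists\zbar_i\neg\alpha_i(\bar\psi^i)\in U.
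\]

Let $O_0$ be $\Box(y\in y)$ and let $O_1$ be $\Box\Diamond(y\notin y)$. We argue in $U$. Since $O_i$ implies $\Box O_i$, the formula $\Diamond O_i$ implies $\Diamond\exists\zbar_i(O_i\wedge\neg\alpha_i(\bar\psi^i))$. By $\BF$, it implies $\exists\zbar_i\Diamond(O_i\wedge\neg\alpha_i(\bar\psi^i))$. Now define
\[
\psi_j=(O_0\wedge\psi^0_j)\vee(\neg O_0\wedge\psi^1_j).
\]
Since $O_0$ implies $\Box O_0$ and $O_1$ implies $\Box\neg O_0$, each $O_i$ implies $\Box(\psi_j\toot\psi^i_j)$ for all $j$. By replacement of equivalents in $\Sf$, it implies $\alpha_i(\bar\psi)\toot\alpha_i(\bar\psi^i)$. Lemma~\ref{lem:split} therefore gives
\[
\exists y\,\exists\zbar_0\,\exists\zbar_1\,\bigl(\Diamond\neg\alpha_0(\bar\psi)\wedge\Diamond\neg\alpha_1(\bar\psi)\bigr)\in U.
\]
As $U$ is consistent, it does not contain $\Box\alpha_0(\bar\psi)\vee\Box\alpha_1(\bar\psi)$. Hence $\Box\alpha_0\vee\Box\alpha_1\notin L'$.
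\end{proof}

Theorem~\ref{thm:DP} does not exclude Grzegorczyk's logic, which has the disjunction property \cite[Ch.~15]{CZ}. Our methods also say nothing about the Brouwerian logic $\mathsf{KTB}$, which lies between $\KT$ and $\mathsf{S5}$ and is incomparable with $\Sf$.

\begin{quest}
Is $\MCA$ consistent over $\mathsf{Grz}$? Is it consistent over $\mathsf{KTB}$?
\end{quest}

\end{document}
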